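# Short proofs, by flux conservation, of the asymptotics of singularly perturbed continuous time Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stochastic models of chromatin modification, the duration of epigenetic cell memory is a mean first passage time for a Markov chain in which some rates vanish with a small parameter $\varepsilon$. For such chains, Bruno, Campos, Fu, Del Vecchio and Williams identified the limiting stationary distribution, gave an algorithm for the orders of the poles of mean first passage times, and found the leading coefficients. We give short, self-contained proofs of these results. They rest on one fact: apart from its endpoints, a path leaves a set as often as it enters it. Applied to cuts, this fact verifies the algorithm without sojourn time estimates or spanning forests. Applied to single states, it gives exact formulas in terms of one matrix that remains invertible at $\varepsilon=0$. The perturbation need not be linear.

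## 1 Introduction

### 1.1 Background

A gene can stay active or repressed through many cell divisions because its chromatin marks are renewed much faster than they are spontaneously erased. Bruno et al. [1] study this through a finite continuous time Markov chain whose basal erasure rates are proportional to $\varepsilon$. The chain is irreducible for $\varepsilon>0$, but the fully active and fully repressed states become absorbing at $\varepsilon=0$. Memory is measured by the mean first passage time (MFPT) from one of these states to the other, which diverges as $\varepsilon\to0$.

### 1.2 Focus of this work

The general theory in [1] has three parts, and the formula in the third involves the other two. We regard them together as the main theorem of [1] and prove all three.

| Result | In [1] | Here |
|---|---|---|
| Limit of the stationary distribution | Theorems 4.1, 4.2 | Theorem 4.1 |
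| Correctness of the algorithm for pole orders | Theorem S.4 | Theorem 4.2 |
| Leading coefficient of the MFPT | Theorem 4.3 | Theorem 4.3 |

We do not revisit the model computations, the supplementary descriptions of the stationary expansion, or the comparison theorem that [1] quotes from other work.

Our method is to fix a starting state and study a single vector, the expected time spent in each state before the target is reached. Condensing a set of states then amounts to adding entries of this vector, and no new process has to be analyzed. We use only the jump chain construction, the strong Markov property, standard facts about finite chains [2], and Cramer's rule.

### 1.3 Related work

The algorithm originates with Hassin and Haviv [3] and was extended in [1] to continuous time and to target sets. The justification in [1, Sections S.4–S.5] follows a coarsened process that need not be Markov. It uses several sequences of stopping times to bound sojourn times and exit laws for every starting state, at every stage. Another route to pole orders is through the spanning forest formulas for MFPTs (Freidlin and Wentzell [4, Chapter 6]; see also Nam and Gunawardena [5]). These give the order as a difference of two combinatorial minima, and one must still show that the algorithm computes that difference. The condensation step is a form of Freidlin's cycle decomposition, for which see Gan and Cameron [6]. The last step is a form of Dijkstra's shortest path algorithm.

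The closest precedent for our argument is the work of Connors and Kumar [7]. They showed that the recurrence orders of time-inhomogeneous annealing chains balance across every cut, and used this to compute those orders. The idea of extracting orders from cut balance is theirs. We apply it to a stopped chain with a unit source. We know of no earlier proof of Theorem 4.2 along these lines.

For the leading coefficient, [1] passes to discrete time and invokes the Laurent expansion of the deviation matrix of a singularly perturbed chain, due to Avrachenkov et al. [8, 9]. We replace this by a combination of classical devices:

- the Schur, or stochastic, complement (Meyer [10]);
- Kohlas's correction of holding times under state reduction (see Hunter [11]);
- a rank one modification of a singular generator (Kemeny and Snell [12], Hunter [13]).

With a suitable rank one term, the only matrices to be expanded are inverses of matrices that are nonsingular at $\varepsilon=0$. The identities we need are proved below.

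### 1.4 Outline of the paper

Section 2 shows the method on a small example. Section 3 gives the setting and the conservation law. The main results are stated in Section 4, and Section 5 concludes. The proofs are in the Supplementary Information (SI), which follows the references.

### 1.5 Preliminaries and notation

Measures are row vectors, $e_x$ is the unit mass at $x$, and $\mathbf 1$ is a column of ones. A **$Q$-matrix** has nonnegative off-diagonal entries and zero row sums.

For nonnegative functions of $\varepsilon$, we write $f\lesssim g$ if $f\le Cg$ for some constant $C$ and all small $\varepsilon>0$. We write $f\asymp g$ if $f\lesssim g$ and $g\lesssim f$. The functions may vanish identically. We always take $\varepsilon<1$ and set $\varepsilon^{\infty}=0$. For finite sums, $\sum_i\varepsilon^{k_i}\asymp\varepsilon^{\min_i k_i}$.

## 2 Motivating Example: A Four State Chain

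Consider the chain on $\{0,1,2,3\}$ whose nonzero transition rates are
$$Q_{01}=Q_{21}=Q_{32}=\varepsilon,\qquad Q_{10}=Q_{12}=Q_{23}=1 .$$
Think of $0$ as the active state and $3$ as the repressed state. Detailed balance gives the stationary distribution $\pi(\varepsilon)=(\varepsilon,\varepsilon^2,\varepsilon,1)/(1+\varepsilon)^2$.

Start at $3$, stop on reaching $0$, and let $g_y$ be the expected time spent at $y$. Each of the three links is crossed once more downward than upward, so
$$g_1=1,\qquad \varepsilon g_2=1+g_1,\qquad \varepsilon g_3=1+g_2 .$$
Summing the $g_y$, and arguing likewise in the other direction, we obtain the MFPTs
$$h_{3,0}=2\varepsilon^{-2}+3\varepsilon^{-1}+1,\qquad h_{0,3}=2\varepsilon^{-1}+3+\varepsilon. \tag{2.1}$$
On a general graph the cut equations cannot be solved one at a time. However, they involve only sums of nonnegative terms, so orders of magnitude can still be read from them.

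## 3 Basic Setup and Definitions

### 3.1 Perturbed chains

Let $\mathcal X$ be a finite set with at least two elements. For $0\le\varepsilon<\varepsilon_0$, let $X^\varepsilon$ be a continuous time Markov chain on $\mathcal X$ whose generator is a convergent power series
$$Q(\varepsilon)=\sum_{k\ge0}\varepsilon^kQ^{(k)} .$$
For $\varepsilon>0$ we assume that $X^\varepsilon$ is irreducible, and we denote its stationary distribution by $\pi(\varepsilon)$. For $y\ne z$, define $k_{yz}\in\{0,1,\dots,\infty\}$ by $Q_{yz}(\varepsilon)\asymp\varepsilon^{k_{yz}}$.

For a nonempty set $\mathcal B\subseteq\mathcal X$, let $\tau_{\mathcal B}$ be its hitting time and let $h_{x,\mathcal B}=\mathbb E_x[\tau_{\mathcal B}]$. We abbreviate $h_{x,\{y\}}$ to $h_{x,y}$, and we often omit the argument $\varepsilon$.

### 3.2 Flux conservation

In this subsection, $X$ is any finite continuous time Markov chain, $Q$ is its generator, and $\mathcal B$ is accessible from every state. Fix a starting state $x$ and put
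$$g_y=\mathbb E_x\int_0^{\tau_{\mathcal B}}1_{\{X(t)=y\}}\,dt,\qquad \nu_y=\mathbb P_x[X(\tau_{\mathcal B})=y].$$
The **occupation measure** $g$ vanishes on $\mathcal B$, and $g\mathbf 1=h_{x,\mathcal B}<\infty$. For disjoint sets $W$ and $W'$, the **flux** from $W$ to $W'$ is
$$J(W,W')=\sum_{y\in W}\sum_{z\in W'}g_yQ_{yz}.$$

**Lemma 3.1.** *We have*
$$J(W,W^c)=1_W(x)+J(W^c,W)\quad\text{for every }W\subseteq\mathcal B^c, \tag{3.1}$$
$$gQ=\nu-e_x. \tag{3.2}$$

This is a form of Dynkin's formula; a proof is in SI Section S.1. We record two consequences.

First, let $x$ range over $\mathcal B^c$, and write $Q^{\mathcal B^c}$ and $Q^{\mathcal B^c,\mathcal B}$ for the corresponding blocks of $Q$. The columns of (3.2) in $\mathcal B^c$ show that $-Q^{\mathcal B^c}$ is invertible, with the vectors $g$ as the rows of its inverse. The remaining columns then give
$$\big((-Q^{\mathcal B^c})^{-1}Q^{\mathcal B^c,\mathcal B}\big)_{xy}=\mathbb P_x[X(\tau_{\mathcal B})=y]. \tag{3.3}$$
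For $X^\varepsilon$, Cramer's rule now shows that $h_{x,\mathcal B}(\varepsilon)$ is a quotient of analytic functions. It therefore has a Laurent expansion at $0$, and its **pole has order** $p$ exactly when $h_{x,\mathcal B}\asymp\varepsilon^{-p}$.

Second, let $Q$ be irreducible, take $\mathcal B=\{y\}$, and let $g^z$ be the occupation measure from $z$. By (3.2), the vector $\xi=e_y+\sum_{z\neq y}Q_{yz}g^z$ satisfies $\xi Q=0$. Since $\xi_y=1$, we have $\xi=\pi/\pi_y$. Summing its entries gives Kac's formula
$$1/\pi_y=1+\sum_{z\ne y}Q_{yz}h_{z,y}. \tag{3.4}$$

## 4 Main Results

### 4.1 Stationary distributions

**Assumption 4.1.** *$\mathcal X$ is the union of a nonempty set $\mathcal A$ of absorbing states for $Q(0)$ and a nonempty set $\mathcal T$ of transient states for $Q(0)$.*

Listing $\mathcal A$ first, write
$$Q(\varepsilon)=\begin{pmatrix}A(\varepsilon)&S(\varepsilon)\\R(\varepsilon)&T(\varepsilon)\end{pmatrix},\qquad Q^{(k)}=\begin{pmatrix}A_k&S_k\\R_k&T_k\end{pmatrix}.$$
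Then $A_0=0$ and $S_0=0$. Since $\mathcal A$ is accessible from every state under $Q(0)$, the matrix $T_0$ is invertible by Section 3.2. Following [1], define
$$Q_{\mathcal A}=A_1+S_1(-T_0)^{-1}R_0,\qquad \tilde Q=\begin{pmatrix}A_1&S_1\\R_0&T_0\end{pmatrix}.$$

**Lemma 4.1.** *Under Assumption 4.1, $\tilde Q$ and $Q_{\mathcal A}$ are $Q$-matrices. Let $\tilde X$ have generator $\tilde Q$, and let $\hat X_{\mathcal A}$ be obtained from $\tilde X$ by deleting the time spent in $\mathcal T$. Then $\hat X_{\mathcal A}$ is a Markov chain with generator $Q_{\mathcal A}$. It is irreducible if $\mathcal A$ lies in one communicating class of $\tilde X$.*

**Assumption 4.2.** *$Q_{\mathcal A}$ has exactly one recurrent class.*

Under this assumption, $Q_{\mathcal A}$ has a unique stationary distribution, which we call $\alpha$.

**Theorem 4.1.** *Under Assumptions 4.1 and 4.2, $\pi(\varepsilon)$ has a convergent expansion $\sum_{k\geq0}\varepsilon^k\pi^{(k)}$ near $0$. Moreover, $\pi^{(0)}=[\alpha,0]$, and the restriction of $\pi^{(1)}$ to $\mathcal T$ is $\alpha S_1(-T_0)^{-1}$.*

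*If Assumption 4.1 holds and $\mathcal A$ lies in one communicating class of $\tilde X$, then Assumption 4.2 holds and every entry of $\alpha$ is positive.*

Lemma 4.1 and Theorem 4.1 are proved in SI Section S.2.

### 4.2 Mean first passage times

#### 4.2.1 The algorithm for the orders of the poles

Assumptions 4.1 and 4.2 are not needed here. Fix a nonempty set $\mathcal B\subsetneq\mathcal X$. We state the algorithm of [1, Section S.3], identifying each node with the set of states it represents and giving absent edges the weight $\infty$.

At each stage the nodes partition $\mathcal X$, and one of them is $\mathcal B$. Each node $u\ne\mathcal B$ has a weight $p(u)$ and a weight $K_{uv}$ toward each other node $v$. No edge leaves $\mathcal B$. An **r-edge** is a pair $(u,v)$ with $K_{uv}=0$, and an **r-path** is a directed path of r-edges. A collection of two or more nodes is **r-connected** if there is an r-path from each member to each other member.

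**Steps 1 and 2 (initial graph).** The nodes are $\mathcal B$ and the singletons outside $\mathcal B$. For $u=\{y\}$ with $y\notin\mathcal B$, set
$$p(u)=\min_{z\ne y}k_{yz},\qquad K_{uv}=\min_{z\in v}k_{yz}-p(u).$$

**Step 3 (condensation).** While there is an r-connected collection $C$, replace it by its union $c$. With $\kappa=\min\{K_{uw}:u\in C,\ w\notin C\}$, set
$$p(c)=\max_{u\in C}p(u)+\kappa,\qquad K_{cw}=\min_{u\in C}K_{uw}-\kappa,\qquad K_{wc}=\min_{u\in C}K_{wu}$$
for nodes $w\notin C$, where $w\ne\mathcal B$ in the last formula. Other weights are unchanged.

**Step 4 (propagation).** Give each node $u\ne\mathcal B$ the label $p(u)$. Repeat the following until only $\mathcal B$ is left. Choose a node $v\neq\mathcal B$ with the largest label, record that label as $p^*(v)$, and delete $v$. Then raise the label of each remaining $u\ne\mathcal B$ to $p^*(v)-K_{uv}$ if this is larger.

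The **output** at a state $x\notin\mathcal B$ is $p_{\mathcal B}(x)=p^*(u)$, where $u$ is the node containing $x$ at the end of Step 3.

In Step 3, $\mathcal B\notin C$ because no edge leaves $\mathcal B$, and $\kappa<\infty$ because the chain can leave $c$. Each condensation reduces the number of nodes, so the algorithm terminates.

**Theorem 4.2.** *Whatever choices are made in Steps 3 and 4,*
$$h_{x,\mathcal B}(\varepsilon)\asymp\varepsilon^{-p_{\mathcal B}(x)}\qquad\text{for all }x\notin\mathcal B. \tag{4.1}$$
*Consequently, for each $y\in\mathcal X$ we have $\pi_y(\varepsilon)\asymp\varepsilon^{k_y}$, where*
$$k_y=\max\Big\{0,\ \max_{z\ne y}\big(p_{\{y\}}(z)-k_{yz}\big)\Big\}. \tag{4.2}$$

The proof is in SI Section S.3.

**Remark 4.1.** The proof of (4.1) does not use analyticity. It applies whenever $Q_{yz}\asymp\varepsilon^{k_{yz}}$ with exponents in $\mathbb R\cup\{\infty\}$ and $\mathcal B$ is accessible from every state.

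#### 4.2.2 The leading coefficient

**Theorem 4.3.** *Under Assumptions 4.1 and 4.2, the matrix $-Q_{\mathcal A}+\mathbf 1\alpha$ is invertible. Let $D=(-Q_{\mathcal A}+\mathbf 1\alpha)^{-1}-\mathbf 1\alpha$, and let $k_y$ be given by (4.2). Then, for $x,y\in\mathcal A$,*
$$h_{x,y}(\varepsilon)=\frac{D_{yy}-D_{xy}}{\pi_y^{(k_y)}}\,\frac1{\varepsilon^{k_y+1}}+O\Big(\frac1{\varepsilon^{k_y}}\Big). \tag{4.3}$$
*If $\hat X_{\mathcal A}$ is irreducible and $x\ne y$, then $k_y=0$, the pole has order one, and the coefficient of $\varepsilon^{-1}$ is the MFPT from $x$ to $y$ for $\hat X_{\mathcal A}$.*

The proof is in SI Section S.4.

**Remark 4.2.** The statement in [1] also assumes $Q(\varepsilon)=Q^{(0)}+\varepsilon Q^{(1)}$, which we do not need. As noted there, the coefficient in (4.3) may vanish when $\hat X_{\mathcal A}$ is reducible. Theorem 4.2 gives the true order in every case.

#### 4.2.3 Illustrative example

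We return to the chain of Section 2.

- For $\mathcal B=\{0\}$, Step 3 condenses $\{2,3\}$ with $\kappa=1$ and weight $2$, and then $\{1,2,3\}$ with $\kappa=0$. Every output equals $2$, so $k_0=1$.
- For $\mathcal B=\{3\}$, Step 3 condenses only $\{0,1\}$, with weight $1$. The outputs at $0,1,2$ are $1,1,0$, so $k_3=0$.

On $\mathcal A=\{0,3\}$ we find
$$Q_{\mathcal A}=\begin{pmatrix}-1/2&1/2\\0&0\end{pmatrix},\qquad \alpha=(0,1),\qquad D=\begin{pmatrix}2&-2\\0&0\end{pmatrix}.$$
Since $\pi_0^{(1)}=\pi_3^{(0)}=1$, formula (4.3) gives the leading terms $2\varepsilon^{-2}$ and $2\varepsilon^{-1}$ seen in (2.1).

## 5 Conclusion

The orders of the poles follow from the cut form (3.1) of flux conservation. The limiting stationary distribution and the leading coefficients follow from its matrix form (3.2) and one block elimination. Every r-connected collection collapses for the same reason: its nodes are left comparably often before the target is reached.

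## Supplementary Information (SI)

### S.1 Flux conservation

**Proof of Lemma 3.1.** A visit to $y\notin\mathcal B$ has mean length $1/|Q_{yy}|$ and ends with a jump to $z\neq y$ with probability $Q_{yz}/|Q_{yy}|$. Hence $g_yQ_{yz}$ is the expected number of jumps from $y$ to $z$ during $(0,\tau_{\mathcal B}]$.

For any set $W$, the number of entrances to $W$ minus the number of exits from $W$ during this interval is $1_W(X(\tau_{\mathcal B}))-1_W(x)$. Taking expectations,
$$J(W^c,W)-J(W,W^c)=\nu(W)-1_W(x).$$
For $W\subseteq\mathcal B^c$ this is (3.1). For $W=\{z\}$ it is coordinate $z$ of (3.2). ∎

### S.2 Stationary distributions

**Proof of Lemma 4.1.** The rows of $\tilde Q$ indexed by $\mathcal A$ are limits of rows of $Q(\varepsilon)/\varepsilon$, and its other rows are rows of $Q(0)$. So $\tilde Q$ is a $Q$-matrix under which $\mathcal A$ is accessible from every state. By (3.3), the rows of $H=(-T_0)^{-1}R_0$ are the laws of the point at which $\tilde X$ enters $\mathcal A$. Thus $H\geq0$ and $H\mathbf 1=\mathbf 1$, which makes $Q_{\mathcal A}=A_1+S_1H$ a $Q$-matrix.

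From $x\in\mathcal A$, the chain $\tilde X$ jumps to $y\in\mathcal A\setminus\{x\}$ at rate $(A_1)_{xy}$ and to $z\in\mathcal T$ at rate $(S_1)_{xz}$. From $z$ it returns to $\mathcal A$ almost surely, at $y$ with probability $H_{zy}$. By the strong Markov property, deleting these excursions leaves a Markov chain with rates $(A_1+S_1H)_{xy}$ for $y\neq x$. This chain visits the same states of $\mathcal A$ as $\tilde X$ does, which gives the last assertion. ∎

Now let Assumptions 4.1 and 4.2 hold, and define
$$G=(-T)^{-1},\qquad L=\varepsilon^{-1}(A+SGR),\qquad m=\mathbf 1+SG\mathbf 1,\qquad M=-L+m\alpha .$$
Since $T_0$ is invertible and $A_0$ and $S_0$ vanish, all four are analytic near $\varepsilon=0$, and
$$M(0)=-Q_{\mathcal A}+\mathbf 1\alpha .$$

**Lemma S.1.** *The inverse $Z=M^{-1}$ exists and is analytic near $0$. For small $\varepsilon>0$, if a row vector $\xi=[\xi_{\mathcal A},\xi_{\mathcal T}]$ satisfies $\xi Q=[f,0]$, then*
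$$\xi_{\mathcal A}=(\xi\mathbf 1)\,\alpha Z-\varepsilon^{-1}fZ,\qquad \xi_{\mathcal T}=\xi_{\mathcal A}SG. \tag{S.1}$$

*Proof.* Suppose $M(0)\phi=0$. Multiplying on the left by $\alpha$ gives $\alpha\phi=0$, and hence $Q_{\mathcal A}\phi=0$. The sets where $\phi$ is largest and smallest are then closed for $Q_{\mathcal A}$, so both contain its recurrent class. Thus $\phi$ is constant, and $\alpha\phi=0$ forces $\phi=0$. So $M(0)$ is invertible, and $Z$ is analytic near $0$.

The $\mathcal T$ columns of $\xi Q=[f,0]$ give $\xi_{\mathcal T}=\xi_{\mathcal A}SG$. Substituting this, we get $\varepsilon\,\xi_{\mathcal A}L=f$ from the $\mathcal A$ columns, and also $\xi\mathbf 1=\xi_{\mathcal A}m$. Therefore $\xi_{\mathcal A}M=(\xi\mathbf 1)\alpha-\varepsilon^{-1}f$. Multiply on the right by $Z$. ∎

**Proof of Theorem 4.1.** Taking $\xi=\pi$ and $f=0$ in (S.1) gives
$$\pi=[\alpha Z,\ \alpha ZSG], \tag{S.2}$$
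which is analytic near $0$. Since $\alpha M(0)=\alpha$, we have $\alpha Z(0)=\alpha$. Together with $S=\varepsilon S_1+O(\varepsilon^2)$, this gives the stated coefficients. The last assertion follows from Lemma 4.1, since an irreducible chain has a strictly positive stationary distribution. ∎

### S.3 Justification for the algorithm

Fix $x\notin\mathcal B$, and let $g$ and $J$ be as in Section 3.2 for the chain $X^\varepsilon$. They stay fixed while the algorithm runs. For a node $u\ne\mathcal B$, put
$$t(u)=\sum_{y\in u}g_y,\qquad N(u)=J(u,u^c)=\sum_{v\ne u}J(u,v).$$
These are the expected time spent in $u$ and the expected number of exits from $u$, up to time $\tau_{\mathcal B}$.

#### S.3.1 Steps 1–3

**Lemma S.2.** *Initially, and after each condensation, all nodes $u\neq\mathcal B$ and $v\ne u$ satisfy*
$$t(u)\asymp N(u)\,\varepsilon^{-p(u)},\qquad J(u,v)\asymp N(u)\,\varepsilon^{K_{uv}}. \tag{S.3}$$

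By (3.1), $N(v)\ge J(u,v)$ when $v\ne\mathcal B$. So at any stage where (S.3) holds, we also have
$$N(v)\gtrsim N(u)\,\varepsilon^{K_{uv}}\qquad\text{for distinct }u,v\ne\mathcal B. \tag{S.4}$$

*Proof.* For an initial node $u=\{y\}$ we have $t(u)=g_y$, $N(u)\asymp g_y\varepsilon^{p(u)}$ and $J(u,v)\asymp g_y\varepsilon^{p(u)+K_{uv}}$. This gives (S.3).

Suppose (S.3) holds and $C$ is condensed to $c$. Apply (S.4) along r-paths between members of $C$. It shows that $N(u)\asymp n$ for all $u\in C$, where $n$ is the value of $N$ at any one member. Summing (S.3) over $u\in C$ gives
$$t(c)\asymp n\,\varepsilon^{-\max_{u\in C}p(u)},\qquad J(c,w)\asymp n\,\varepsilon^{\min_{u\in C}K_{uw}}\quad(w\notin C).$$
Summing the second relation over $w$ gives $N(c)\asymp n\,\varepsilon^\kappa$. Eliminating $n$ yields (S.3) for $c$.

For any other node $w\ne\mathcal B$, the quantities $t(w)$ and $N(w)$ are unchanged, and $J(w,c)=\sum_{u\in C}J(w,u)\asymp N(w)\varepsilon^{K_{wc}}$. ∎

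#### S.3.2 Step 4

We now work in the graph left by Step 3. The letters $u,v,w$ denote nodes other than $\mathcal B$. We need three facts about the algorithm.

**(a)** *There is an r-path from every $u$ to $\mathcal B$.* All edge weights are nonnegative and every $u$ has an outgoing r-edge, since this is true initially and is preserved by Step 3. No cycle of r-edges remains, so following r-edges must lead to $\mathcal B$.

**(b)** *We have $p^*(u)\ge p(u)$. Either equality holds, or $p^*(u)=p^*(v)-K_{uv}$ for some $v$ deleted before $u$.* This is the update rule of Step 4.

**(c)** *We have $p^*(v)\le p^*(u)+K_{uv}$ for $u\neq v$.* If $v$ is deleted before $u$, the update rule ensures this. Otherwise $p^*(v)\le p^*(u)$, because an update never raises a label above the one just recorded.

**Proof of Theorem 4.2.** Let $s$ be the node containing $x$, and put
$$h=h_{x,\mathcal B}=\sum_ut(u),\qquad \Phi(u)=N(u)\,\varepsilon^{-p^*(u)}.$$

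*Lower bound.* We show that $\Phi(u)\lesssim h$ for all $u$, by induction in the order of deletion. If $p^*(u)=p(u)$, then $\Phi(u)\asymp t(u)\le h$ by (S.3). Otherwise, (b) and (S.4) give a node $v$, deleted earlier, with
$$\Phi(u)=N(u)\,\varepsilon^{K_{uv}}\varepsilon^{-p^*(v)}\lesssim\Phi(v)\lesssim h .$$
Since $N(s)\ge1$ by (3.1), we conclude that $h\gtrsim\Phi(s)\ge\varepsilon^{-p^*(s)}$.

*Upper bound.* We show that $\Phi(u)\lesssim\varepsilon^{-p^*(s)}$ for all $u$, by induction on the value of $p^*(u)$. Let $W$ be the union of the nodes $v$ with $p^*(v)\ge p^*(u)$. By (a), an r-path from $u$ leaves $W$. By (S.4) and (S.3), the edge along which it leaves carries flux $\gtrsim N(u)$. Hence, by (3.1),
$$N(u)\lesssim J(W,W^c)=1_W(x)+J(W^c,W). \tag{S.5}$$
Multiply (S.5) by $\varepsilon^{-p^*(u)}$. The first term on the right is then at most $\varepsilon^{-p^*(s)}$, because $x\in W$ implies $p^*(s)\ge p^*(u)$.

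No flux leaves $\mathcal B$, so $J(W^c,W)$ is a sum, possibly empty, of terms $J(w,v)$ with $p^*(w)<p^*(u)\le p^*(v)$. For each such term, (c) gives $p^*(u)\le p^*(w)+K_{wv}$. By (S.3) and the induction hypothesis,
$$J(w,v)\,\varepsilon^{-p^*(u)}\asymp N(w)\,\varepsilon^{K_{wv}-p^*(u)}\le\Phi(w)\lesssim\varepsilon^{-p^*(s)} .$$
This completes the induction. Finally, $t(u)\lesssim\Phi(u)$ by (S.3) and (b), so $h\lesssim\varepsilon^{-p^*(s)}$.

This proves (4.1). Substituting (4.1) into (3.4) gives (4.2). ∎

### S.4 Leading coefficient for the MFPT

**Proof of Theorem 4.3.** Lemma S.1 gives the invertibility, and $Z(0)=D+\mathbf 1\alpha$. Let $x,y\in\mathcal A$, and let $g$ be the occupation measure of $X^\varepsilon$ from $x$ with target $\{y\}$. Then $gQ=e_y-e_x$ by (3.2), and $g\mathbf 1=h_{x,y}$. By (S.1) and (S.2),
$$g_{\mathcal A}=h_{x,y}\,\pi_{\mathcal A}+\varepsilon^{-1}(e_x-e_y)Z .$$
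Since $g_y=0$, coordinate $y$ gives the exact formula
$$h_{x,y}(\varepsilon)=\frac{Z_{yy}(\varepsilon)-Z_{xy}(\varepsilon)}{\varepsilon\,\pi_y(\varepsilon)}. \tag{S.6}$$
The rows of $\mathbf 1\alpha$ are equal, so the numerator is $D_{yy}-D_{xy}+O(\varepsilon)$. By Theorems 4.1 and 4.2, the denominator is $\pi_y^{(k_y)}\varepsilon^{k_y+1}(1+O(\varepsilon))$, with $\pi_y^{(k_y)}>0$. This proves (4.3).

Now suppose that $\hat X_{\mathcal A}$ is irreducible and $x\ne y$. Then $\pi_y^{(0)}=\alpha_y>0$, so $k_y=0$. Let $\hat g$ be the occupation measure of $\hat X_{\mathcal A}$ from $x$ with target $\{y\}$, and let $\hat h=\hat g\mathbf 1>0$ be the corresponding MFPT. By (3.2), $\hat gM(0)=e_x-e_y+\hat h\alpha$, and therefore
$$\hat g=(e_x-e_y)Z(0)+\hat h\alpha .$$
Coordinate $y$ gives $\hat h=(D_{yy}-D_{xy})/\alpha_y$. This is the coefficient of $\varepsilon^{-1}$ in (4.3). It is positive, so the pole has order one. ∎
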